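\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\cH}{\mathsf{H}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\GA}{\mathcal{A}}
\newcommand{\GB}{\mathcal{B}}

\begin{document}

\title{Every Cubic Graph Admits a Straight-Line RAC Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Crossings impair the readability of a graph drawing much less when their
angles are large. This has led to the study of \emph{RAC drawings}, in which
edges cross only at right angles. A question dating from the first papers on
the subject asks whether every graph of maximum degree three admits a
straight-line RAC drawing. The answer was known to be positive for
$3$-edge-colorable graphs and for bridgeless cubic graphs of oddness two. We
exhibit a class of improper edge colorings with separated conflicts, and we use
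it to answer the question affirmatively for all graphs. The drawings fit on a
grid of linear width and height, and only horizontal and vertical edges cross.
The degree bound is best possible.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Most graphs cannot be drawn without crossings, so it is natural to ask how
crossings can be made harmless. Experiments by Huang et al.\ \cite{HEH14} show
that drawings become easier to read as their crossing angles grow. The ideal
case is that of a \emph{right-angle crossing drawing}, or \emph{RAC drawing},
introduced by Didimo, Eades and Liotta \cite{DEL11}.

When edges must be straight, this requirement is severe. Argyriou, Bekos and
Symvonis \cite{ABS12} proved that deciding whether it can be met is
$\mathcal{NP}$-hard. One would therefore like simple conditions under which a
straight-line RAC drawing is guaranteed to exist. The most basic candidate is a
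bound on the degree. Since $K_{4,4}$ has no such drawing \cite{DEL10}, the
question is the following.

\begin{quote}
\emph{Does every graph of maximum degree three admit a straight-line RAC
drawing?}
\end{quote}

It was raised by Angelini et al.\ \cite{ACD11} and is repeated in the surveys
\cite[Problem~6]{DL13}, \cite[Problem~8]{DLM19} and \cite[Problem~9.5]{D20}.
The authors of \cite{ABKKP22} regard it as arguably the most intriguing open
problem of the area. In this paper we prove that the answer is yes. Every cubic
graph on $n$ vertices has a straight-line drawing on a $4n\times 4n$ grid in
which each crossing involves one horizontal and one vertical edge. We assume
nothing about connectivity or edge colorability. The proof starts from an
extremal coloring, and it does not yield a polynomial-time algorithm.

\subsection{Related Work}
\label{sec:related-work}

Didimo et al.\ \cite{DEL11} bounded the number of edges of a straight-line RAC
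drawing by $4n-10$ and showed that three bends per edge suffice for all graphs.
Schaefer \cite{S23} strengthened the hardness result of \cite{ABS12} to
completeness for the existential theory of the reals. Angelini et al.\
\cite{ACD11} obtained RAC drawings with one bend per edge for maximum degree
three, and with two bends per edge for maximum degree six. These degree bounds
were later raised to four \cite{ABKKP22} and eight \cite{ABKKPU23},
respectively. Mukkamala and P\'alv\"olgyi \cite{MP11} showed that cubic graphs
have straight-line drawings whose crossing angles are $45$ or $90$ degrees.

For straight edges and right angles, Argyriou et al.\ \cite{ABKS13} settled the
case of Hamiltonian cubic graphs. The strongest previous result is due to
Angelini, Bekos, Katheder, Kaufmann and Pfister \cite{ABKKP22}. It covers
$3$-edge-colorable graphs and bridgeless cubic graphs of oddness two, that is,
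those having a $2$-factor with only two odd cycles. For oddness $k$, their
drawings have up to $k$ bent edges. We take three ideas from their work. One
color class is drawn horizontally, one vertically and one without crossings.
Each two-colored cycle is laid out in its own strip and closed at an extreme
vertex. An edge that closes two cycles at once is accommodated by pulling its
ends outwards.

Colorings of cubic graphs with the fewest conflicts, and the odd two-colored
cycles along which a conflict can be moved, are standard tools in the study of
snarks; see Steffen \cite{St04} and Fiol et al.\ \cite{FMS18}. To handle
arbitrarily many conflicts, we add a lexicographic choice that orders the
conflicts and separates their cycles, and a repair procedure that exploits this
order.

Section~\ref{sec:preliminaries} fixes the notation.
Section~\ref{sec:colorings} constructs the coloring, and
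Section~\ref{sec:repair} repairs its conflicts. The drawing is built in
Section~\ref{sec:drawing}. Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple. In a straight-line drawing, the vertices are
distinct points and no edge passes through a vertex. Until the end of
Section~\ref{sec:drawing}, $G$ is a connected cubic graph on $n$ vertices.

A \emph{coloring} is an arbitrary assignment of the colors $\cH$, $\cV$, $\cS$
(horizontal, vertical, slanted) to the edges of $G$. A vertex is \emph{proper}
if its three edges have distinct colors. For a vertex set $D$, a
\emph{$D$-coloring} is a coloring in which all vertices outside $D$ are proper.
If one exists, $D$ is \emph{feasible}.

Consider a $D$-coloring, an edge of color $\alpha$ at a vertex $v\in D$, and a
color $\beta\ne\alpha$. Leave $v$ along this edge and follow the colors
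$\alpha$ and $\beta$ alternately until a vertex of $D$ is reached. The result
is a path or a cycle through $v$, which we call an \emph{$\alpha\beta$-chain}.
To \emph{swap} the chain is to exchange $\alpha$ and $\beta$ on it. We use two
standard facts.

\begin{property}
\label{prp:swap}
Swapping a chain of a $D$-coloring yields a $D$-coloring.
\end{property}

\begin{property}
\label{prp:parity}
No coloring has exactly one vertex that is not proper.
\end{property}

The first is immediate. For the second, suppose that all vertices other than
$v$ are proper. Since $n-1$ is odd, every color occurs an odd number of times
at $v$, so $v$ is proper too.

Given a coloring, $\GA$ denotes the spanning subgraph formed by the $\cH$- and
$\cS$-edges, and $\GB$ the one formed by the $\cV$- and $\cS$-edges. The
\emph{mirror} of a definition or statement is obtained by exchanging $\cH$ with
$\cV$, $\GA$ with $\GB$, the cycles $A_i$ and $B_i$ defined below, and the two
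coordinate axes. In particular, rows become columns and ``left of'' becomes
``below''. All definitions are also used in mirrored form.

\section{A Class of Edge Colorings with Separated Conflicts}
\label{sec:colorings}

In this section and the next, $G$ is not $3$-edge-colorable. By
Property~\ref{prp:parity}, every feasible set has at least two vertices. Among
all sequences $v_0,v_1,\dots,v_k$ that enumerate a feasible set of minimum
size, choose one for which
\[
\bigl(\operatorname{dist}(v_1,v_0),\ \operatorname{dist}(v_2,v_0),\ \dots,\
\operatorname{dist}(v_k,v_0)\bigr)
\]
is lexicographically smallest. Let $D=\{v_0,\dots,v_k\}$. For $i\ge1$, fix a
shortest path from $v_i$ to $v_0$ and call its first edge the \emph{stem} of
$v_i$. The stem of $v_0$ is the first edge of a fixed shortest path from $v_0$
to $v_1$. The other two edges at $v_i$ are its \emph{loop edges}.

\begin{lemma}
\label{lem:closed}
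Let $0\le i\le k$, and let $D'$ be a feasible set of minimum size that contains
$v_0,\dots,v_{\max(i,1)}$. In every $D'$-coloring, the two loop edges of $v_i$
have the same color $\alpha$. Moreover, for each $\beta\neq\alpha$, the
$\alpha\beta$-chain that leaves $v_i$ along one of them returns along the
other.
\end{lemma}

\begin{proof}
Let $(v_i,d)$ be the stem. If the loop edges have different colors, give the
stem the third color. This shows that $(D'\setminus\{v_i\})\cup\{d\}$ is
feasible. By minimality, $d\notin D'$. Enumerate $D'$ starting with
$v_0,\dots,v_{\max(i,1)}$, and replace $v_i$ by $d$. The resulting sequence has
a lexicographically smaller distance vector than the chosen one, a
contradiction.

If the chain did not return along the other loop edge, it would contain exactly
one loop edge of $v_i$. Swapping it would contradict the first assertion. \qed
\end{proof}

A $D$-coloring is \emph{normal} if all loop edges have color $\cS$ and the stem
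of $v_0$ has color $\cH$. To obtain one, take any $D$-coloring and rename the
colors so that the stem of $v_0$ has color $\cH$. Then, for each $v_i$ whose
loop edges have a color $\alpha\neq\cS$, swap the closed $\alpha\cS$-chain of
Lemma~\ref{lem:closed}. This chain contains no other edge incident to $D$.

In a normal coloring, the \emph{type} of $v_i$ is the color of its stem. The
loop edges of $v_i$ lie on a closed $\cH\cS$-chain $A_i$ and on a closed
$\cV\cS$-chain $B_i$. Neither cycle contains a vertex of $D$ other than $v_i$.

\begin{lemma}
\label{lem:separated}
Consider a normal coloring and indices $1\le i<j\le k$. If $v_j$ has type
$\cH$, then $A_i$ and $B_j$ are vertex-disjoint. The mirror statement also
holds.
\end{lemma}

\begin{proof}
Suppose not. Walk along $A_i$ from $v_i$ to the first vertex $z$ of $B_j$, and
let $W$ be the path traversed. Note that $z\notin D$. At every vertex of $B_j$,
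including $v_j$, the edge not on $B_j$ has color $\cH$. Recolor $B_j$
alternately with $\cV$ and $\cS$, starting and ending at $z$. We obtain a
$D'$-coloring for $D'=(D\setminus\{v_j\})\cup\{z\}$. No edge of $W$ was
recolored, so $W$ is now an $\cH\cS$-chain. It leaves $v_i$ along a loop edge
and ends at $z$. Since $D'$ contains $v_0,\dots,v_i$, this contradicts
Lemma~\ref{lem:closed}. The mirror statement has the mirrored proof. \qed
\end{proof}

A \emph{dumbbell} of $\GA$ is a component that consists of two disjoint cycles
$A_i$ and $A_j$ and a \emph{connecting path} from $v_i$ to $v_j$. We call $v_i$
and $v_j$ its \emph{ends}.

\begin{theorem}
\label{thm:coloring}
There is a normal coloring that satisfies the following statements and their
mirrors.
\begin{enumerate}[(a)]
\item Every component of $\GA$ is a cycle or a dumbbell. The ends of the
dumbbells are the vertices of types $\cH$ and $\cS$. If $v_i$ has type $\cV$,
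then $A_i$ is a component of $\GA$.
\item If $v_i$ and $v_j$ are the ends of a dumbbell of $\GA$ and $1\le i<j$,
then $v_j$ has type $\cH$.
\item If $1\le i<j$ and $v_j$ has type $\cH$, then $A_i$ and $B_j$ are
vertex-disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
In a normal coloring, the vertices $v_i$ of types $\cH$ and $\cS$ have degree
three in $\GA$, and all other vertices have degree two. In particular, all
vertices of $A_i-v_i$ have degree two. Hence a path of $\GA$ that starts with a
stem continues through vertices of degree two until it reaches another vertex
of degree three along its stem. This proves (a), and (c) is
Lemma~\ref{lem:separated}.

For (b), choose a normal coloring that minimizes the sum of $2^l$ over all
$v_l$ of type $\cS$. If $v_j$ had type $\cS$, we could swap the connecting
path. The coloring would remain normal, and only the types of $v_i$ and $v_j$
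would change. The sum would drop by at least $2^j-2^i>0$. The same arguments
apply to $\GB$. \qed
\end{proof}

\section{Repairing the Conflicts}
\label{sec:repair}

Fix a coloring as in Theorem~\ref{thm:coloring}. We shall modify it so that
$\GA$ and $\GB$ have maximum degree two. Types, dumbbells and the cycles $A_i$,
$B_i$ always refer to the initial coloring, and we identify a dumbbell with its
vertex set.

For $j\ge1$, call $B_j$ \emph{ranked} if $v_j$ has type $\cH$, and call $A_j$
\emph{ranked} if $v_j$ has type $\cV$. The \emph{rank} of this cycle is $j$.
Each ranked cycle is a component of $\GB$ or $\GA$, and $B_0$ is an unranked
component of $\GB$.

The dumbbell of $\GA$ that contains $v_0$ is the \emph{base}. Its \emph{second
end} is $v_0$, and its other end is its \emph{first end}. In any other dumbbell
of $\GA$ or $\GB$, the first end is the one with the smaller index. By
Theorem~\ref{thm:coloring}(b), a vertex of type $\cS$ is the first end of both
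of its dumbbells.

Let $X$ be a dumbbell of $\GA$ other than the base, with first end $v_i$ and
second end $v_j$. Walk along the connecting path from $v_i$ to the first vertex
$g$ that lies on a ranked cycle of $\GB$ of rank greater than $i$. Such a
vertex exists, because $v_j\in B_j$, and it differs from $v_i$. We call $g$ the
\emph{gate} of $X$. The \emph{head} $U$ of $X$ consists of the vertices of
$A_i$ and of this walk. Theorem~\ref{thm:coloring}(c) gives the following
property and its mirror.

\begin{property}
\label{prp:gate}
The gate is the only vertex of $U$ on a ranked cycle of $\GB$ of rank greater
than $i$.
\end{property}

The walk enters $g$ along an $\cH$-edge, since the two ends of an $\cS$-edge
lie in the same component of $\GB$. Thus the edges of $\GA$ that leave $U$ are
the $\cS$-edges at $g$. There are two if $g=v_j$, and one otherwise. The base
has no gate, and we define its head to be the whole base.

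\subsection{The Two Operations}

Let $v$ be an end of a dumbbell $X$ of $\GA$. Its \emph{territory} $T$ is the
head of $X$ if $v$ is the first end, and $X$ if $v$ is the second end. We
repair $v$ by one of two operations.

\begin{description}
\item[Slide.] Take a path $w_0=v,w_1,\dots,w_{2m}$ with colors
$\cS,\cV,\dots,\cS,\cV$, whose only vertex outside $T$ is $w_{2m}$. Exchange
$\cS$ and $\cV$ on all its edges except the last. The vertex $b=w_{2m-1}$ now
has two $\cV$-edges. They lead to its \emph{inner neighbor} $w_{2m-2}\in T$ and
its \emph{outer neighbor} $w_{2m}\notin T$.
\item[Cut.] Declare a loop edge $(v,b)$ to be a \emph{corner edge}. It loses
its color and is removed from $\GA$, but we keep it as an edge of $\GB$.
\end{description}

In both cases, $b$ is the \emph{tip} of $v$. The degrees of $v$ and $b$ in
$\GA$ drop by one, and all other degrees stay the same. The graph $\GB$ does
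not change, and only edges with both ends in $T$ are affected. A vertex with
two $\cV$-edges is a \emph{$\cV$-pass}. In the drawing, it will have to lie
between its inner and outer neighbors.

\paragraph{Phase 1.} We repair the ends of the dumbbells of $\GA$ as follows.

\begin{description}
\item[R1.] Let $v_l$, $l\ge1$, have type $\cH$. If $B_l$ lies in its territory
$T$, cut. Otherwise, slide along $B_l$ up to the first vertex outside $T$. If
$v_l$ is a second end and is not the gate $g$ of its dumbbell, choose the
direction so that the $\cS$-edge at $g$ is not used. This is possible because a
cycle stays connected when an edge is removed.
\item[R2.] Treat $v_0$ as in R1, in either direction, with one exception: if
the first end of the base is cut, then $v_0$ is cut too.
\item[R3.] Let $v_l$ have type $\cS$. Slide along the connecting path of its
dumbbell in $\GB$, up to the first vertex outside $T$. This vertex is reached
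no later than the gate of that dumbbell, since that gate lies on a ranked cycle
of $\GA$.
\end{description}

These paths start with an $\cS$-edge and alternate in color, since their
interior vertices are not in $D$. They leave $T$ along a $\cV$-edge. Indeed, an
$\cS$-edge can leave $T$ only if $T$ is the territory of a first end and the
edge is incident to the gate. But the gate is not in the same component of
$\GB$ as the first end. Different repairs take place in different components of
$\GB$, so they do not interfere.

We say that the base is \emph{raised} if its first end was repaired by a slide
whose inner neighbor now lies on a cycle of $\GA$. If the base is not raised
and $v_0$ was repaired by a slide, we finish Phase~1 with one more change. The
$\cV$-edge from the tip of $v_0$ to its inner neighbor is declared a corner
edge. It loses its color and stays in $\GB$, so this tip is no longer a pass.

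Let us describe $\GA$ at this point. It has maximum degree two, and its
vertices of degree one are the tips. Hence each dumbbell $X$ of $\GA$ has
turned into one path, which joins its two tips, and possibly some cycles.

Suppose that $X$ is not the base. The tip of its first end lies in $U$, and so
do the new $\cS$-edges created by that repair. The tip and the new $\cS$-edges
of its second end $v_j$ lie outside $U$. This follows from
$U\cap B_j\subseteq\{g\}$ and the choice of direction in R1. If $g=v_j$, the
repair removes exactly one of the two $\cS$-edges at $g$ from $\GA$. Therefore,
exactly one edge of $\GA$ now leaves $U$. It is an $\cS$-edge at $g$, and we
call it the \emph{hinge} of $X$. The hinge lies on the path of $X$, and each
cycle of $X$ lies inside $U$ or outside $U$.

\paragraph{Phase 2.} We repair the ends of the dumbbells of $\GB$ by the
mirrored operations. These leave the graph $\GA$ unchanged. Phase~1 did not
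affect the ranked cycles of $\GA$. In a dumbbell of $\GB$, it recolored only
edges of the connecting path that precede the edge entering the gate. Every end
of such a dumbbell now has a stem of color $\cV$ and two loop edges of
color~$\cS$.

\begin{description}
\item[R4.] Repair the vertices of type $\cV$ by the mirror of R1.
\item[R5.] Let $v_i$ have type $\cS$. Let $U'$ be the head of its dumbbell in
$\GB$, and let $Z$ be its current component in $\GA$. If $Z$ is a cycle
contained in $U'$, cut, and call $Z$ the \emph{loose cycle} of $v_i$.
Otherwise, slide along $Z$ up to the first vertex outside $U'$. If $Z$ is the
path of a dumbbell $X$, go towards the gate of $X$, or towards the tip of $v_0$
if $X$ is the base.
\end{description}

The slide in R5 is well defined. The gate of $X$ and the tip of $v_0$ lie on
cycle components of the initial $\GB$, and hence outside $U'$. The interior
vertices of the slide have one edge of each color. The slide leaves $U'$ along
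an $\cH$-edge, because the gate of $U'$ lies on a ranked cycle of $\GA$ and so
is not on $Z$.

Different repairs of Phase~2 take place in different components of $\GA$. They
affect only edges with both ends in a dumbbell of $\GB$, so the hinges of
Phase~1 keep their color. The above description of $\GA$ now holds for $\GB$
too, with the mirrored proof.

\subsection{The Repaired Coloring}

From now on, colors and the graphs $\GA$, $\GB$ refer to the state after
Phase~2. Write $\mathsf{c}_1$ and $\mathsf{c}_2$ for the corner edges of the
two phases. The former belong only to $\GB$ and the latter only to $\GA$. Every
vertex has one of the patterns
\begin{equation}
\label{eq:patterns}
\cH\cV\cS,\quad \cH\cV\cV,\quad \cH\cH\cV,\quad
\cH\cV\mathsf{c}_1,\quad \cH\cS\mathsf{c}_1,\quad
\cH\cV\mathsf{c}_2,\quad \cV\cS\mathsf{c}_2 .
\end{equation}
A \emph{row} is a component of the spanning subgraph of $\cH$-edges, and a
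\emph{column} is a component of the spanning subgraph of $\cV$-edges.

\begin{lemma}
\label{lem:repaired}
The following statements and their mirrors hold.
\begin{enumerate}[(a)]
\item A row is a single vertex, a single edge, or an $\cH$-pass together with
its inner and outer neighbors.
\item Two vertices of a row are neither in the same column nor joined by an
edge of $\GA$ that is not an $\cH$-edge.
\item If $v_l$, $l\geq1$, was cut in Phase~1, then all edges of $A_l$ other
than the corner edge have their initial colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $\GA$ is used by at most one repair of Phase~2. This gives
(a).

For (b), since $G$ is simple, it suffices by symmetry to consider the inner and
outer neighbors of an $\cH$-pass. Exactly one of them is in the territory $T$
of the corresponding slide. No $\cV$-edge leaves $T$, so they are in different
columns. Their component of $\GA$ has no corner edge. An $\cS$-edge between
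them would leave $T$, so it would be a hinge and $T$ would belong to a first
end. But the hinge of a dumbbell of $\GB$ is not in the same component of $\GA$
as the first end.

For (c), the repair of one end of a dumbbell other than the base does not touch
the cycle at the other end. In the base, a cut at the first end forces a cut at
$v_0$, which does not touch $A_l$ either. Finally, R5 acts only within a head
whose first end has type $\cS$, and such an end is not cut in Phase~1. For the
mirror statement, recall that R3 acts only on the connecting path. \qed
\end{proof}

The loose cycle of $v_i$ lies in both heads of $v_i$. This has the following
consequence.

\begin{property}
\label{prp:loose}
The loose cycle of $v_i$ meets no component of the initial $\GB$ other than the
dumbbell of $v_i$. It contains no outer neighbor of a $\cV$-pass. If it
contains the inner neighbor of a $\cV$-pass, this pass is the tip of $v_i$ from
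Phase~1.
\end{property}

\section{Every Cubic Graph Admits a Straight-Line RAC Drawing}
\label{sec:drawing}

If $G$ is $3$-edge-colorable, we use a proper coloring. Then there are no
dumbbells, no ranked cycles and no $B_0$, and the rules concerning them are
void. Otherwise, we use the repaired coloring of Section~\ref{sec:repair}.

We order the rows from bottom to top and the columns from left to right. Each
vertex is placed where its row meets its column. Figure~\ref{fig:petersen}
shows an example of the final result.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
\coordinate (a0) at (0,3); \coordinate (a1) at (3,0);
\coordinate (a2) at (3,4); \coordinate (a3) at (2,6);
\coordinate (a4) at (2,2);
\coordinate (b0) at (7,3); \coordinate (b1) at (4,0);
\coordinate (b2) at (5,4); \coordinate (b3) at (4,6);
\coordinate (b4) at (5,2);
\draw (a0)--(b0) (a1)--(b1) (a2)--(b2) (a3)--(b3) (a4)--(b4);
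\draw (a1)--(a2) (a3)--(a4) (b2)--(b4) (b1)--(b3);
\draw[very thick] (a2)--(a3) (a4)--(a0) (b0)--(b2) (b4)--(b1);
\draw[thick,dashed] (a0)--(a1) (b3)--(b0);
\foreach \p in {a0,a1,a2,a3,a4,b0,b1,b2,b3,b4} \fill (\p) circle (4pt);
\node[left] at (a0) {$v_0$}; \node[right] at (b0) {$v_1$};
\end{tikzpicture}
\caption{The Petersen graph. Both $v_0$ and $v_1$ are cut. The $\cS$-edges are
bold and the corner edges are dashed.}
\label{fig:petersen}
\end{figure}

\subsection{Ordering the Pieces}

The \emph{$\GA$-pieces} are the paths and cycles obtained from $\GA$ by
deleting the hinges of Phase~1. The \emph{$\GB$-pieces} are defined in the
mirrored way. The rows of an $\GA$-piece will be consecutive, and so will the
columns of a $\GB$-piece. We first fix everything except the order within each
cycle.

The pieces are grouped into \emph{blocks}. Each loose cycle is a block. Each
component of the initial $\GA$, without its loose cycle if it has one, is a
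block, and so is each component of the initial $\GB$. Every loose cycle will be
marked \emph{low} or \emph{high}. From bottom to top, the blocks of $\GA$ are:
\begin{enumerate}
\item the low loose cycles, in any order;
\item the base;
\item the other dumbbells and the initial unranked cycles, in any order;
\item the ranked cycles and the high loose cycles, by increasing rank, where
the loose cycle of $v_i$ is given rank $i$.
\end{enumerate}
From left to right, the blocks of $\GB$ are $B_0$, then the dumbbells and the
other initial unranked cycles in any order, and then the ranked cycles by
increasing rank.

Within a dumbbell we proceed as follows, disregarding its loose cycle.

\begin{description}
\item[The base.] If the base is raised, its cycles come first, followed by the
rows of its path, from the tip of the first end up to the tip of $v_0$.
Otherwise, the rows of its path come first, from the tip of $v_0$ up to the tip
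of the first end, followed by its cycles.

\item[Any other dumbbell.] We describe the rule for $\GA$; the rule for $\GB$
is its mirror. Form the list $L=L_1L_UL_2$. Here $L_1$ consists of the cycles
outside the head $U$. The list $L_U$ consists of the cycles in $U$, followed by
the rows of the path piece in $U$ from the gate to the tip. The list $L_2$
consists of the rows of the other path piece, from the hinge to the tip.

If the tip of the second end is a pass, reverse $L$ if necessary so that this
tip is at the end of $L$ facing its outer neighbor. Then, if the tip of the
first end is a pass, reverse $L_U$ in place if necessary so that this tip is at
the end of $L_U$ facing its outer neighbor.
\end{description}

By Property~\ref{prp:loose}, these choices do not depend on the marks. We now
mark the loose cycle of $v_i$ low if the $\cV$-pass created for $v_i$ lies
below its outer neighbor, and high otherwise.

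\begin{lemma}
\label{lem:order}
The following statements and their mirrors hold, whatever the order within each
cycle.
\begin{enumerate}[(a)]
\item Every $\cV$-pass has one of its two $\cV$-neighbors above it and the
other below it.
\item In a dumbbell of $\GA$ with gate $g$ and head $U$, all vertices of
$U\setminus\{g\}$ lie to the left of the ranked cycle of $\GB$ through $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:repaired}(b), a $\cV$-pass and its inner neighbor are in
different rows. If the inner neighbor is on a loose cycle, (a) follows from
Property~\ref{prp:loose} and the marking. Assume that it is not. Outside the
base, the pass is in the extreme row of its territory on the side of its outer
neighbor, and (a) follows.

In the base, all outer neighbors lie above. If the base is raised, the inner
neighbor for the first end is on a cycle below the path, and the tip of $v_0$
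is in the top row. If it is not raised, only the tip of the first end can be a
pass. It is then in the top row of the path, and its inner neighbor is on the
path.

Statement (b) follows from Property~\ref{prp:gate}. For its mirror, note in
addition that a head in $\GB$ can meet only the loose cycle of its own first
end $v_i$. That cycle is low or has rank $i$. \qed
\end{proof}

\subsection{Opening the Cycles}

To \emph{open} a cycle of $\GA$ at an edge that is not an $\cH$-edge is to
order its rows along the path left by deleting this edge. There are two
possible directions. We use three rules.

\begin{description}
\item[O1.] A cycle that contains a corner edge $(u,u')$, where $u$ is the tip,
is opened at this edge. In a ranked cycle of $\GB$ we put $u'$ in the rightmost
column, and in $B_0$ in the leftmost one. In a ranked or high loose cycle of
$\GA$ we put $u'$ in the top row, and in a low loose cycle in the bottom row.
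\end{description}

Every other cycle of $\GA$ \emph{points to} the leftmost $\GB$-piece with which
it shares a vertex. Every other cycle of $\GB$ points to the lowest $\GA$-piece
with which it shares a vertex.

\begin{description}
\item[O2.] Suppose that cycles $K$ of $\GA$ and $K'$ of $\GB$ point to each
other. A common vertex has degree two in both, so they share an $\cS$-edge
$(u,u')$. Open both at this edge, with $u$ in the bottom row of $K$ and $u'$ in
the leftmost column of $K'$. We regard $(u,u')$ as a corner edge too, and call
it \emph{mutual}.
\item[O3.] Let $K$ be a remaining cycle of $\GA$, and suppose that the piece to
which it points has already been ordered. Take a leftmost vertex $z$ of $K$. By
Lemma~\ref{lem:order}(a), $z$ is not an $\cH$-pass, so by \eqref{eq:patterns}
it has an $\cS$-edge. Open $K$ at this edge, in either direction. Cycles of
$\GB$ are treated by the mirrored rule.
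\end{description}

These rules open all cycles. Indeed, if $K$ points to $K'$ and $K'$ points to
$K''$, then $K''$ equals $K$ or precedes it. Following the pointers therefore
leads to a path piece or to a cycle covered by O1 or O2.

\begin{lemma}
\label{lem:opening}
Let a cycle $K$ of $\GA$ be opened by O3 at the edge $(z,z')$. Then $z$ is the
only vertex of $K$ strictly to the left of $z'$. The mirror statement also
holds.
\end{lemma}

\begin{proof}
Let $K$ point to $K'$. If $K'$ is a cycle, it was not opened at an $\cS$-edge
of $K$. Otherwise $K'$ would point to $K$, and O2 would have applied.

By Lemma~\ref{lem:repaired}(b), $z'$ is strictly to the right of $z$. The edge
$(z,z')$ either joins consecutive columns or is the hinge of a dumbbell of
$\GB$. In the latter case, $K$ is the ranked cycle through the gate. The
columns between $z$ and $z'$ then belong to the head, which meets $K$ only in
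the gate. In both cases, no vertex of $K$ lies strictly between the columns of
$z$ and $z'$.

Suppose that the column of $z$ contains a second vertex $y$ of $K$. Like $z$,
the vertex $y$ has an $\cS$-edge leading to the right. So both edges of $\GB$
that leave this column lead to the right. If neither is a hinge, this is
impossible, because they lead to the two adjacent columns. If one is a hinge,
then the column is not in the head, as it contains two vertices of $K$. It is
therefore the column of $L_2$ next to $L_U$. The hinge leads into $L_U$, and
the other edge leads away from $L_U$. This is again a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:plane}
Assign any strictly increasing coordinates to the rows and to the columns. This
gives a straight-line drawing of $G$ without its corner edges in which every
crossing involves an $\cH$-edge and a $\cV$-edge.
\end{lemma}

\begin{proof}
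The vertices are distinct points by Lemma~\ref{lem:repaired}(b). We show that
the spanning subgraph $\GA$, without corner edges, is drawn plane. By
Lemma~\ref{lem:order}(a), each row is drawn as a horizontal path without
overlaps. There are three kinds of $\cS$-edges.

\begin{description}
\item[Case i:] \emph{Edges within a piece at which it is not opened.} These
join consecutive rows, and there is at most one of them between any two
consecutive rows. They cross neither each other nor an $\cH$-edge.

\item[Case ii:] \emph{The edge $(z,z')$ at which a cycle $K$ is opened by O3.}
It stays in the horizontal strip of $K$, so it avoids all other pieces. By
Lemma~\ref{lem:opening}, the only other edge of $K$ that reaches to the left of
$z'$ is the horizontal edge at $z$.

\item[Case iii:] \emph{The hinge of a dumbbell of $\GA$ with head $U$ and gate
$g$.} All other edges of $\GA$ that meet the open horizontal strip between its
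ends belong to pieces in $U$. They are not incident to $g$, since the other
edge of $\GA$ at $g$ is horizontal. By Lemma~\ref{lem:order}(b), they lie to
the left of the ranked cycle that contains the hinge. So do all vertices in
this strip.
\end{description}

The mirrored argument shows that $\GB$, without corner edges, is drawn plane.
Two edges that are neither both in $\GA$ nor both in $\GB$ have colors $\cH$
and~$\cV$. \qed
\end{proof}

\subsection{Inserting the Corner Edges}

Let $(u,u')$ be a corner edge, with $u$ and $u'$ as in O1 or O2. Its
\emph{host} is the cycle that was opened at it. For a mutual edge, we take the
cycle of $\GB$. A host contains no end of another corner edge.

\begin{lemma}
\label{lem:corner}
Let $C$ be the host of $(u,u')$. After exchanging the axes if $C$ is a cycle of
$\GA$, and after suitable reflections, $u'$ is in the leftmost column of $C$,
$u$ is in the rightmost one, and the following hold.
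\begin{enumerate}[(a)]
\item All vertices of $C$, except $u$ and possibly its horizontal neighbor, lie
strictly above $u$.
\item No vertex in a row strictly between those of $u$ and $u'$ lies strictly
to the left of $u'$.
\item Every non-horizontal edge that meets the vertical strip spanned by $C$
has both ends on $C$ or lies above all vertices of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $C$ is a cycle of $\GB$ and that the row of $u$ has three
vertices. Its middle vertex is an $\cH$-pass, so it lies on a path piece of
$\GB$, outside the strip of $C$. The third vertex lies farther away still. The
mirrored remark applies to cycles of $\GA$. For (a), it therefore suffices to
show that no vertex of $C$ lies below $u$.

\begin{description}
\item[Case i:] \emph{The edge is mutual.} No reflection is needed. Let $K$ be
its cycle in $\GA$. Statements (a) and (b) hold because $C$ and $K$ point to
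each other. For (c), a non-horizontal edge has both ends in one $\GB$-piece,
unless it is the hinge of a dumbbell of $\GB$ or a corner edge at the gate of
such a dumbbell. An edge of these two kinds passes over no cycles other than
those in the head. It belongs to the ranked cycle of $\GA$ through the gate. By
Lemma~\ref{lem:order}(b), it lies above all these cycles.

\item[Case ii:] \emph{$C=B_0$.} Every non-horizontal edge has both ends in one
block of $\GB$, and $C$ is a block. This gives (c). As $C$ is the leftmost
block, (b) holds. By Property~\ref{prp:loose}, $C$ avoids the loose cycles. If
the base is not raised, $u$ is in the lowest row outside the loose cycles,
which gives (a). If the base is raised, the corner edge exists only because
$B_0$ lies in the base. Then $u$ is in the top row of the base, and (a) holds
after a reflection.

\item[Case iii:] \emph{$C=B_l$ is ranked.} Here $u'=v_l$, and (c) holds as in
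Case~ii. The cycle $C$ lies in the territory of $v_l$ and avoids the loose
cycles. The tip $u$ is in an extreme row of the rest of this territory, which
gives (a). This also applies to the base, which in this case is a single path
by R2.

By Lemma~\ref{lem:repaired}(c), the rows strictly between $u$ and $u'$ contain
only vertices of $A_l$ and, if $v_l$ is a gate, vertices of its head. None of
them lies on a ranked cycle of $\GB$ of greater rank, by
Theorem~\ref{thm:coloring}(c) and Property~\ref{prp:gate}. So none lies to the
right of $u'$, which is (b) after a reflection.

\item[Case iv:] \emph{$C$ is a ranked or loose cycle of $\GA$.} Again $u'=v_l$
for some $l\ge1$, and we mirror Case~iii. The cycle $C$ is a block, and every
non-vertical edge has both ends in one block of $\GA$. For the corner edges of
Phase~1, this uses Property~\ref{prp:loose}. Hence (c) holds. Statement (a)
holds because $C$ lies in the territory of $v_l$, in which $u$ has an extreme
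column.

The columns strictly between $u$ and $u'$ contain only vertices of $B_l$ and,
if $v_l$ is a gate, vertices of its head. These avoid the ranked cycles of
$\GA$ of rank greater than $l$. The only loose cycle that can meet their
dumbbell is that of its first end, which is $C$ itself or lies below $C$. Hence
none of them lies above $u'$ if $C$ is ranked or high, and none lies below $u'$
if $C$ is low. This is (b). \qed
\end{description}
\end{proof}

\begin{theorem}
\label{thm:main}
Every connected cubic graph on $n$ vertices admits a straight-line RAC drawing
on a $4n\times4n$ grid in which every crossing involves a horizontal and a
vertical edge.
\end{theorem}

\begin{proof}
We discuss each corner edge $(u,u')$, with host $C$, in the orientation given
by Lemma~\ref{lem:corner}.

\paragraph{Moving the ends.} If the horizontal neighbor of $u$ lies on $C$, we
move $u$ to a new row directly below its old one. If $u'$ has a vertical
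neighbor below it, we move $u'$ to a new column directly to the left of its old
one. By \eqref{eq:patterns}, $u'$ has a vertical neighbor only if the corner
edge is mutual. A lower neighbor then lies on the cycle $K$ of O2, so it is not
a $\cV$-pass. Thus each move splits a row or column that consists of two
vertices of $C$. It makes their edge slanted and prolongs a perpendicular edge.

We perform these moves for all corner edges. A move does not change the
position of any vertex relative to the ends of other corner edges. An edge that
ceases to be horizontal has both ends on a cycle of $\GB$ opened at the corner
edge concerned, and the mirror statement holds as well. Hence
Lemma~\ref{lem:corner} remains valid. For any increasing coordinates, the
drawing consists of parts of a drawing from Lemma~\ref{lem:plane}, the corner
edges, and the \emph{new segments} created by the moves.

\paragraph{The surroundings of a corner edge.} Let $x_0$ be the coordinate of
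the column following that of $u'$, and $y_0$ the coordinate of the row
following that of $u$. Write
\[
u=(x_0+w,\;y_0-\beta),\qquad u'=(x_0-\alpha,\;y_0+h),
\]
where $\alpha,\beta>0$ and $w,h\geq0$. Let $R$ be the closed bounding box of
$u$ and $u'$, and let $Q=\{(x,y): x\ge x_0,\ y\ge y_0\}$. By
Lemma~\ref{lem:corner}(a) and the moves, $u$ and $u'$ are the only vertices in
$R\setminus Q$.

We claim that an edge incident to neither $u$ nor $u'$ avoids $R\setminus Q$. A
horizontal edge at a height strictly between $u$ and $u'$ lies in $Q$. This
follows from Lemma~\ref{lem:corner}(b), since the column of $u'$ has no vertex
below $u'$. A horizontal edge in the row of $u$ or $u'$ that is incident to
neither is the far edge of a row with three vertices. It lies outside the strip
of $C$.

By Lemma~\ref{lem:corner}(c), only the edges of $C$ remain. Those not incident
to $u$ or $u'$ have both ends in $Q$, unless one end is above $u'$ in the
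column of $u'$. In that case the corner edge is mutual, and this end is not on
$K$. The other end is then in the same column above $u'$, or it is joined to
the first by an $\cS$-edge and so is not on $K$ either. All vertices of $C$
outside $K$ are above $K$, so the edge misses $R$. This proves the claim.

The new segments at $u$ and $u'$ lie in $R\setminus Q$, apart from their far
endpoints. By the claim, they could only cross edges at $u$ or $u'$. The new
segments at $u$ lie below the line $y=y_0$, while the two non-corner edges at
$u'$ lie on or above it. The new segments at $u'$ lie in the region $x<x_0$,
$y\ge y_0$, which the two non-corner edges at $u$ avoid. So the new segments
are not crossed.

The point $(1-t)u+tu'$ lies in $Q$ exactly if
$\beta/(\beta+h)\le t\le w/(w+\alpha)$. Therefore, the corner edge misses $Q$
whenever
\begin{equation}
\label{eq:gaps}
\alpha\beta>wh .
\end{equation}
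In that case it passes through no vertex and, by the claim, meets only edges at
$u$ and $u'$. It overlaps none of them, so it is not crossed.

\paragraph{Choosing the coordinates.} Start with unit gaps between consecutive
rows and between consecutive columns. Every row and column contains a vertex,
so the width and height are at most $n-1$. To \emph{process} a corner edge, we
set its two gaps to $\alpha=w+1$ and $\beta=h+1$, which ensures
\eqref{eq:gaps}. In a first round we process the mutual corner edges and those
of first ends. In a second round we process those of second ends, including the
one on $B_0$.

Call the gaps between the two ends of a corner edge its \emph{range}. The range
of an edge of the first round lies within one $\GA$-piece and one $\GB$-piece,
and different edges use different pieces. The same holds in the second round
with blocks in place of pieces. Thus the ranges within a round are disjoint,
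and each round at most doubles the width and the height.

An edge of the second round enlarges a gap in its host and the gap next to the
tip of a second end. Neither gap is in the range of an edge of the first round.
Indeed, such a range consists of gaps in other cycles and gaps along the cut
cycle of a first end. Hence \eqref{eq:gaps} holds for all corner edges at the
end. The coordinates are integers, and the width and height are at most
$4(n-1)$. By Lemma~\ref{lem:plane}, all crossings are between horizontal and
vertical edges. \qed
\end{proof}

\begin{theorem}
\label{thm:subcubic}
Every graph on $n$ vertices of maximum degree at most three admits a
straight-line RAC drawing on an $O(n)\times O(n)$ grid. Consequently, all
graphs of maximum degree at most $\Delta$ admit a straight-line RAC drawing if
and only if $\Delta\le3$.
\end{theorem}

\begin{proof}
Take two copies of the graph and join each vertex of degree less than three to
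its copy. After at most three such steps, we have a cubic supergraph with at
most $8n$ vertices. Draw its components side by side using
Theorem~\ref{thm:main}, and delete what was added. For $\Delta\geq4$, the graph
$K_{4,4}$ has no straight-line RAC drawing \cite{DEL10}. \qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that every graph of maximum degree three has a straight-line RAC
drawing of quadratic area. Given the coloring of Theorem~\ref{thm:coloring},
the construction takes polynomial time. However, we obtain this coloring from a
feasible set of minimum size, which is $\mathcal{NP}$-hard to find. Only the
structure described in Theorem~\ref{thm:coloring} is used afterwards. Can a
coloring with this structure be found in polynomial time? It would also be
interesting to know whether the recognition problem is already hard for maximum
degree four, and whether all graphs of maximum degree five admit RAC drawings
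with one bend per edge, as asked in \cite{ABKKP22}.

\end{document}
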